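# Prescribed arrangement of spectral types in one-dimensional systems with a binary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tight-binding Schrödinger operator with a two-valued potential of arbitrary strength. For every closed set of energies we construct a stationary mixing potential whose spectrum is almost surely singular continuous on that set and pure point off it. The mobility edges are exact and can be put anywhere. Without stationarity we obtain all three spectral types in any finite order. In that case the absolutely continuous spectrum must be the band spectrum of a periodic binary chain, every such band spectrum occurs, and the remaining energies can be divided between the other two types along any closed set.

---

Correlations in a one-dimensional potential can make the nature of the states depend on the energy. Izrailev and Krokhin [1] showed, in the Born approximation, how to choose the pair correlator so as to open windows of transparency. Usatenko, Melnik, Yampol'skii, Johansson, Kroon and Riklund [2] proposed using additive Markov chains to obtain a *binary* potential with absolutely continuous, singular continuous and point spectrum in any given arrangement. Their argument is perturbative, and they claim only that the chosen component dominates in each region. An exact version meets an obstruction. A finitely valued ergodic potential with absolutely continuous spectrum is periodic (Kotani [3]), and any finitely valued half-line potential with such spectrum is eventually periodic (Remling [4]).

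Exact coexistence of spectral types has since been proved for quasi-periodic models, including models with exactly located mobility edges [5–8]; see also [9]. Their coefficients take infinitely many values. For two values, the closest result known to us is that of Zlatoš [10]. His sparse random potentials have singular continuous spectrum in the middle of the band and point spectrum near its ends. They are not stationary, and the order of the types is fixed. Eichinger and Gohlke [11] found a binary sequence, constant on a half-line, with absolutely continuous spectrum and an eigenvalue. We know of no earlier ergodic finitely valued potential for which point and continuous spectrum coexist almost surely; see [12] for a survey.

Here we solve the problem of [2] without perturbation theory, within the limits set by [3,4]. After a shift of energy and a change of sign on odd sites, the model of [2] is

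$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x),\qquad V(x)\in\{0,\lambda\},\tag{1}$$

on $\ell^2(\mathbb Z)$, with $\lambda>0$. Its spectrum lies in $\Sigma=[-2,2]\cup[\lambda-2,\lambda+2]$, and equals $\Sigma$ if $V$ contains every finite word in the letters $0,\lambda$.

For a word $Y=y_1\dots y_q$, let $H_Y$ be the Dirichlet operator on its sites, and put

$$A_Y(E)=\begin{pmatrix}E-y_q&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-y_1&-1\\1&0\end{pmatrix}.\tag{2}$$

This matrix maps $\Psi(0)$ to $\Psi(q)$, where $\Psi(x)=(\psi(x+1),\psi(x))$ and $\psi$ is a solution at energy $E$. Each pure type has a classical example.

1. Periodic repetition of a word $w$ gives absolutely continuous spectrum on the bands $\Sigma_w=\{E:|\operatorname{tr}A_w(E)|\le2\}$.
2. Independent letters give point spectrum [13].
3. The Fibonacci sequence gives singular continuous spectrum [14].

Our results combine these types.

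**Theorem 1.** *Let $\lambda>0$ and let $F\subset\mathbb R$ be closed. There is a stationary mixing sequence $V$ with values in $\{0,\lambda\}$ such that, almost surely, $\sigma(H)=\Sigma$ and $H$ is purely singular continuous on $F$ and pure point on $\mathbb R\setminus F$. The laws of such sequences are weakly dense among all stationary laws on $\{0,\lambda\}^{\mathbb Z}$.*

**Theorem 2.** *(a) For every $\lambda>0$, nonempty word $w$ and closed set $F$, there is $V\in\{0,\lambda\}^{\mathbb Z}$ with $\sigma(H)=\Sigma$ such that $H$ is purely absolutely continuous on $\Sigma_w$, purely singular continuous on $F\setminus\Sigma_w$, and pure point elsewhere.*

*(b) If an operator (1) has both absolutely continuous and singular continuous spectrum, then $\sigma_{ac}(H)=\Sigma_w$ for some $w$, and $H$ is purely absolutely continuous there.*

Part (b) is a quick consequence of [4], included to show that (a) is sharp. Part (a) gives every finite order of the three types on adjacent intervals. Indeed, for $w=0^{n-1}\lambda$ and $E=2\cos k$ the trace is $2\cos nk-\lambda\sin nk/\sin k$. It crosses $\pm2$ at each $k=\pi j/n$, $0<j<n$, so bands and gaps alternate in $(-2,2)$ as often as we wish. The set $F$ then subdivides the gaps.

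We use one result on random matrices. Put $I=[-3,\lambda+3]$, $\Lambda=\lambda+5$ and $u\wedge v=u_1v_2-u_2v_1$, so that $\|A_Y^{\pm1}\|\le\Lambda^{|Y|}$ on $I$. A *Bernoulli word* has independent equiprobable letters. Its Lyapunov exponent $\gamma(E)$ is positive and continuous. For a Bernoulli word $S$ of length $m$, any fixed deviation of $m^{-1}\log|v\wedge A_S(E)u|$ from $\gamma(E)$ has exponentially small probability, uniformly in $E\in I$ and in unit vectors $u,v$ [15]. Hence

$$\mathbb P\{|v\wedge A_S(E)u|\le e^{cm}\}\le Ce^{-cm}.\tag{3}$$

Here and below $C,c>0$ depend only on $\lambda$. Applying (3) to the $\lfloor\log_\Lambda(1/\delta)\rfloor$ factors that act last gives

$$\mathbb P\{|v\wedge A_S^{\pm1}u|<\delta\|A_S^{\pm1}u\|\}\le C\delta^c,\qquad \Lambda^{-m}\le\delta\le1.\tag{4}$$

All eigenvectors are taken real and normalized.

Our first tool is a binary filter, made of long powers of words as in [16]. Call $E_0$ *generic* if $E_0=a+2\cos k$ with $a\in\{0,\lambda\}$ and $k/\pi$ irrational. Only countably many points of $\Sigma$ are not generic.

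**Lemma 1.** *Let $E_0$ be generic and let $K\subset I\setminus\{E_0\}$ be compact.*

*(a) There are a compact interval $J$ centred at $E_0$ and words $d_N$ such that $\sup_N\sup_J\|A_{d_N}\|<\infty$, while $\|A_{d_N}\|\to\infty$ at every point of $K$. The divergence is locally uniform on $K$ outside a finite set.*

*(b) If $K$ is finite, some word $y$ has $|\operatorname{tr}A_y(E_0)|<2$ and $\Sigma_y\cap K=\emptyset$.*

*Proof.* First let $E_1\ne E_0$. We claim that some sequence of words has matrices bounded at $E_0$ and unbounded at $E_1$. Suppose not. Let $\Gamma$ be the closure in $PSL_2(\mathbb R)^2$ of the semigroup of pairs $(A_Y(E_0),A_Y(E_1))$. The first projection is proper on $\Gamma$, so its image is a closed semigroup. This image contains the circle group $\mathcal K$ generated by $A_a(E_0)$. It is a group, because $g^{-1}\in\mathcal Kg\mathcal K$ for all $g$. It contains the parabolic element $A_\lambda A_0^{-1}$, and $\mathcal K$ is a maximal subgroup, so the image is $PSL_2(\mathbb R)$.

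The fibre $\{g:(1,g)\in\Gamma\}$ is a compact subsemigroup of a group, hence a group. It follows that $\Gamma$ is a group and that $A_\lambda A_0^{-1}$ normalizes the fibre. A nontrivial compact subgroup has a unique fixed point in the upper half-plane, which its normalizer also fixes. So the fibre is trivial, and $\Gamma$ is the graph of a nontrivial continuous endomorphism of $PSL_2(\mathbb R)$. Such a map is conjugation by an element of $GL_2(\mathbb R)$. Comparing traces gives $E_0^2=E_1^2$ and $(E_0-\lambda)^2=(E_1-\lambda)^2$, a contradiction.

Next we show that (b) holds for a finite set $K$ whenever some words $d_N$ have matrices bounded at $E_0$ and divergent on $K$. Along a subsequence, $A_{d_N}(E_0)\to D_0$, and $A_{d_N}(E)/\|A_{d_N}(E)\|$ tends to a rank-one matrix $u_Ev_E^T$ for each $E\in K$. By (3), some word $z$ has $\langle v_E,A_z(E)u_E\rangle\ne0$ for all $E\in K$.

Let $n$ run over the common multiples of the orders of those $A_a(E)$, $E\in K$, that have finite order. Then $\langle v_E,A_a^nA_zu_E\rangle$ vanishes for at most one $n$, since a line that is periodic under an element of infinite order is fixed by it. At $E_0$ the matrix $A_a$ is conjugate to an irrational rotation, so $|\operatorname{tr}(A_a^nA_zD_0)|<2$ for infinitely many such $n$. For a suitable $n$ and large $N$, the word $y=d_Nza^n$ satisfies (b).

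Thus (b) holds for one-point sets. By compactness there are words $y_1,\dots,y_r$, all elliptic on an interval $J$ about $E_0$, such that at each point of $K$ at least one is hyperbolic. Put
$$d_N=y_1^Ny_2^{N^2}\cdots y_r^{N^r}.$$
These matrices are bounded on $J$. At $E\in K$, let $i$ be the last hyperbolic index. Its factor grows exponentially in $N^i$. The earlier factors have norm $e^{O(N^{i-1})}$, and the later ones grow at most polynomially. The product therefore diverges, locally uniformly away from the finitely many energies where some $|\operatorname{tr}A_{y_i}|=2$. This proves (a), and (b) follows. ∎

Our second tool concerns words with random joints. Call a random word *$m$-padded* if its first $m$ letters form a Bernoulli word independent of its other letters, and the same holds for its last $m$ letters. Call an eigenpair $(e,\varphi)$ of $H_Y$, $|Y|=q$, *regular* if

$$\operatorname{dist}\big(e,\sigma(H_Y)\setminus\{e\}\big)\ge \exp(-q^{1/2}),\qquad |\varphi(1)|,|\varphi(q)|\le \exp(-q^{2/3}).$$

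The next proof is a version of the usual elimination of double resonances [17], combined with a Wronskian bound on level spacings in the spirit of [18].

**Lemma 2.** *Let $Y=W_1\cdots W_n$, where the $W_k$ are $m$-padded, have length at most $\ell$, and any two neighbours are independent.*

*(a) For each $E\in I$, $\ \mathbb P\{\operatorname{dist}(E,\sigma(H_Y))\le\Lambda^{-3\ell}\}\le Cne^{-cm}$.*

*(b) Suppose that the $W_k$ are mutually independent and of length $\ell$, that $n=\ell^4$ and $m\ge\ell^{1/11}$, and that $\ell$ is large. Then the expected number of irregular eigenpairs is at most $q^{7/8}$, where $q=\ell^5$.*

*Proof.* For $0<k<n$ put $L=A_{W_k}$ and $R=A_{W_{k+1}}$. Using Hilbert–Schmidt norms, let
$$B_k=\{E\in I:\|RL\|_2^2\le128(\|L\|_2^2+\|R\|_2^2)\}.$$
Define $B_0$ by $\|A_{W_1}\mathbf e_1\|\le8$ and $B_n$ by $\|A_{W_n}^{-1}\mathbf e_2\|\le8$. These are polynomial inequalities, so each $B_k$ is a union of at most $C\ell$ closed intervals. Applying (3) to the $m$ letters on either side of the joint gives $\|RL\|\ge e^{cm}\max(\|L\|,\|R\|)$, except with probability $Ce^{-cm}$. The ends are treated in the same way. Hence $\mathbb P\{E\in B_k\}\le Ce^{-cm}$.

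If $E\notin B_k$, then $\|RL\|\ge4\max(\|L\|,\|R\|)$ at all energies in $I$ within $\Lambda^{-3\ell}$ of $E$. Choose unit vectors with $|RLu\wedge v|=\|RL\|$, and expand a vector $\Psi$ in the basis $Lu,R^{-1}v$. This gives $4\|\Psi\|\le\|L^{-1}\Psi\|+\|R\Psi\|$. For a solution at such an energy, the norms $z_k$ of $\Psi$ at the joints therefore satisfy

$$z_k\le\tfrac14(z_{k-1}+z_{k+1}).\tag{5}$$

For an eigenvector of $H_Y$ the same implication holds at $k=0,n$, with $z_{-1}=z_{n+1}=0$. Since (5) fails at a joint $k_0$ where $z_k$ is largest, a union bound proves (a).

In (b), the sets $B_k$ and $B_{k'}$ are independent when $|k-k'|\ge2$. If they intersect, one contains an endpoint of a component of the other. This has probability at most $C\ell e^{-cm}$. So, except with probability $Cn^2\ell e^{-cm}$, all such pairs are disjoint. Iteration of (5) then gives $z_k\le2^{1-|k-k_0|}$ for every eigenvector. In particular its norm is at most $q^{-2}$ outside a window of $C\ell^2$ sites about the joint $k_0$.

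Suppose $\varphi,\varphi'$ have distinct eigenvalues with $|e-e'|\le\Lambda^{-3\ell}$. Then $e\in B_{k_0}\cap B_{k_0'}$, so the two eigenvectors share such a window. Let $x_0$ maximize $|\varphi|$, and put $\chi=\varphi(x_0)\varphi'-\varphi'(x_0)\varphi$. Then $\|\chi\|\ge q^{-1/2}$, $\chi(x_0)=0$ and $\|(H_Y-e)\chi\|\le|e-e'|$. The Wronskian identity gives $|\chi(x_0+1)|\le|e-e'|$. Solving the recursion yields $|\chi|\le \exp(C\ell^2)|e-e'|$ on the window. Hence $|e-e'|\ge \exp(-C\ell^2)\ge \exp(-q^{1/2})$.

The bound on $\varphi(1),\varphi(q)$ holds unless $k_0$ is within $2q^{2/3}$ of $0$ or $n$. In that case $\varphi$ has at least half of its mass on a fixed set of $Cq^{2/3}\ell$ sites. There are at most $Cq^{13/15}$ such orthonormal vectors, and $13/15<7/8$. ∎

We now give the *Recipe* for Theorem 1. It is a form of independent cutting and stacking [19]. Start with any random word $Y_0$ of length $\ell_0^5$, with $\ell_0$ large. Given the random word $Y_j$, of length $q=q_j=\ell^5$, proceed as follows.

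1. Put $m=m_j=\lceil\sqrt\ell\,\rceil$. Choose a number $p=p_j\in[0,1]$ and a non-random word $d$ with $|d|\le\ell$.
2. Form a *block* $Z=SYS'$. Here the offset $s$ is uniform in $\{1,\dots,\ell\}$, and $S,S'$ are independent Bernoulli words of lengths $m+s$ and $m+\ell-s$. The *core* $Y$ is an independent sample of $Y_j$.
3. Form a *cell* $S_-Z_1Z_2\,d\,Z_3Z_4S_+$, with independent Bernoulli words $S_\pm$ of length $m$. With probability $p$ the cell is *tied*, meaning that its four blocks are copies of one block. Otherwise they are independent.
4. Let $\ell'\in[4q,5q]$ be the length of a cell. Concatenate $\ell'^4$ independent cells to obtain $Y_{j+1}$.

A step with $p=0$ and $d$ empty is called *idle*. The first step is idle. Lemma 2(b) applies to every $Y_j$ with $j\ge1$.

The cores cover a non-random fraction $1-\eta_j$ of $Y_{j+1}$, with $\eta_j\le Cq_j^{-4/5}$. Put $\pi_j=\prod_{k\ge j}(1-\eta_k)$, so that $\pi_j\to1$. At level $j$, with probability $\pi_j$ take $Y_j$, together with its decomposition and a uniformly placed origin. Otherwise take a blank state. These laws are consistent under the map that keeps the core containing the origin, and returns the blank state if there is none.

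Kolmogorov's theorem puts all levels on one probability space. Almost surely they are eventually non-blank, nested, and exhaust $\mathbb Z$. They define a sequence $V$, which is stationary because the origin is uniform. The spectral measures $\mu_j$ of $\delta_0$ for $H_{Y_j}$ converge weakly to its spectral measure $\mu$ for $H$.

**Lemma 3.** *If $p_j\to0$, then $V$ is mixing.*

*Proof.* Let $f,g$ depend on finitely many letters, with $|f|,|g|\le1$ and $\mathbb Ef=0$. Write $f_x,g_x$ for their translates. Put $c_j(t)=q_j^{-1}\sum_x\mathbb E f_x(Y_j)g_{x+t}(Y_j)$, summed over those $x$ for which both factors are defined.

Let $j$ be large. In $Y_{j+1}$, disregard the sites outside the blocks or within $3\ell$ of their ends; they form a fraction $O(\ell/q)$. At any other site $x$, the offset averages over one cell length of $Y_j$. So $\mathbb Ef_x$ equals a number $\bar f_j$ independent of $x$, and $\bar f_j\to\mathbb Ef=0$. Different blocks are independent unless they lie in one tied cell. Therefore, uniformly in $t$,
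$$|c_{j+1}(t)|\le|c_j(t)|+|\bar f_j|+2p_j+O(\ell/q).$$
Choose $j$ with $q_j\le t<q_{j+1}$. Then $c_j(t)=0$, so $c_{j+2}(t)\to0$ as $t\to\infty$. Finally, $\mathbb Ef_0g_t-c_{j+2}(t)=O(1-\pi_{j+2}+t/q_{j+2})\to0$. ∎

To find the spectral type we follow eigenvectors from one level to the next. Put $\theta=\theta_j=\exp(-q^{3/5})$. Let a word $Y$ of large length $q$ be a subword of a finite or infinite word with operator $H'$. A regular eigenpair of $H_Y$ has $\|(H'-e)\varphi\|\le2\exp(-q^{2/3})$, so

$$\|\mathbf 1_{|H'-e|>\theta}\,\varphi\|\le q^{-2}.\tag{6}$$

For an eigenpair $(E,\psi)$ of $H'$, at most one regular pair has $|E-e|\le\theta$. Put $\tilde\psi=\langle\varphi,\psi\rangle\varphi$ if there is one, and $\tilde\psi=0$ otherwise. For a site $x$ of $Y$, expand $\delta_x$ in eigenvectors of $H_Y$. Then (6) and Bessel's inequality give

$$\Big(\sum_\psi|\psi(x)-\tilde\psi(x)|^2\Big)^{1/2}\le b(x):=\frac1q+\Big(\sum_{\varphi\ \rm irregular}\varphi(x)^2\Big)^{1/2}.\tag{7}$$

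For $Y=Y_j$, $j\ge1$, and uniform $x$, Lemma 2(b) gives $\mathbb Eb(x)\le2q^{-1/16}$.

For a regular eigenpair of a core of $Y_{j+1}$, define
$$Q(\varphi)=\max\{\langle\varphi,\psi\rangle^2:\ H_{Y_{j+1}}\psi=E\psi,\ |E-e|\le\theta\}.$$
The next lemma is the central step. Repetitions have been used to exclude eigenvalues since Gordon [20]. The pattern $ZZdZZ$ lies exactly at the threshold of that effect, so the short word $d$ decides, energy by energy, whether a state spreads.

**Lemma 4.** *Let $j\ge1$. Fix a block of $Y_{j+1}$, and condition on its core $Y$ and on whether its cell is tied. Let $(e,\varphi)$ be a regular eigenpair of $H_Y$.*

*(a) If the cell is not tied, then $\mathbb EQ\ge1-1/q$ for all large $q$.*

*(b) For every $\varepsilon>0$ there is $R$ such that, if the cell is tied and $\|A_d(e)\|\ge R$, then $\mathbb EQ\ge1-\varepsilon$ for $q\ge q_*(\varepsilon,d)$.*

*(c) For every $M$ there is $c_M\in(0,1)$ such that, if the cell is tied and $\|A_d(e)\|\le M$, then the average of $\mathbb EQ$ over its four blocks is at most $1-c_M$ for $q\ge q_*(M,d)$.*

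*Proof.* Write $Y_{j+1}=W_-XW_+$, where $X=Y$ in (a) and $X=ZZdZZ$ otherwise. The words $W_\pm$ are independent of $Y$. Given the offsets and ties of this step, cut them into the cells of their cores and the stretches outside cores. These pieces are $m_{j-1}$-padded and have length at most $4\ell$, and neighbours are independent. By Lemma 2(a) we may assume that
$$\operatorname{dist}(e,\sigma(H_{W_\pm}))\ge \exp(-\sqrt q),$$
at the cost of a probability smaller than any power of $1/q$.

Let $(E,\psi)$ be any eigenpair of $H_{Y_{j+1}}$ with $t=E-e$ and $|t|\le\theta$. At the two ends of $X$, the vector $\Psi$ is parallel to the unit vectors $v_-\parallel A_{W_-}\mathbf e_1$ and $v_+\parallel A_{W_+}^{-1}\mathbf e_2$.

*Reduction of one block.* Number the sites of a core $1,\dots,q$, and put $\alpha=\varphi(1)$, $\beta=\varphi(q)$. Both are nonzero. Let $G$ be the inverse of $E-H_Y$ on $\varphi^\perp$, extended by zero, so that $\|G\|\le2\exp\sqrt q$. On the core,
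$$t\langle\varphi,\psi\rangle=\alpha\psi(0)+\beta\psi(q+1),\qquad \psi=\langle\varphi,\psi\rangle\varphi+\psi(0)G\delta_1+\psi(q+1)G\delta_q.$$
Put $\rho=G(1,q)/(\alpha\beta)$. The corner entry of $(E-H_Y)^{-1}$ is $1/\det(E-H_Y)$. Hence $1+\rho t=\prod_{e'\ne e}(e-e')/(E-e')$, and $|\rho|\le4q\exp\sqrt q$.

Define the amplitude $a=(1+\rho t)\langle\varphi,\psi\rangle$. Eliminating $\psi(q+1)$ from the formula for $\psi(1)$, and $\psi(0)$ from that for $\psi(q)$, we get
$$\Psi(0)=\alpha a\,\mathbf e_1+\psi(0)\xi_-,\qquad\Psi(q)=\beta a\,\mathbf e_2+\psi(q+1)\xi_+,$$
where $\xi_-=(G(1,1)-\rho\alpha^2,\,1)$ and $\xi_+=(1,\,G(q,q)-\rho\beta^2)$.

In case (a), read $S,S'$ below as empty words. Write $A_S^{-1}\xi_-=N_-u_-$ and $A_{S'}\xi_+=N_+u_+$, with unit vectors $u_\pm$ and $N_\pm>0$. Put $\hat\alpha=\alpha/N_-$ and $\hat\beta=\beta/N_+$. The vectors $\Phi=A_S^{-1}\Psi(0)$ and $\Phi'=A_{S'}\Psi(q)$ satisfy the exact relations

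$$\Phi\wedge u_-=\hat\alpha a,\qquad u_+\wedge\Phi'=\hat\beta a,\qquad\hat\alpha\langle\Phi,u_-\rangle+\hat\beta\langle\Phi',u_+\rangle=\zeta a.\tag{8}$$

The real number $\zeta$ depends only on $E$ and the block, so it is the same for all copies.

The resolvent bounds have two further consequences.

- The vector $\psi$ differs from its projection onto the copies of $\varphi$ in $X$ by at most $\exp(C\sqrt q)$ times the largest of the norms $\|\Phi\|,\|\Phi'\|$. Also $|\hat\alpha|,|\hat\beta|\le \exp(-q^{2/3}+C\sqrt q)$.
- The quantities $u_\pm,v_\pm,\log N_\pm$ and $D=A_d(E)$ are within $\theta \exp(C\sqrt q)$ of their *reference values*, obtained by setting $E=e$ and $\rho=0$.

The events below are defined through reference values. They therefore serve for all $|E-e|\le\theta$ at once.

*Part (a).* By (4), $|v_\pm\wedge u_\pm|\ge\Lambda^{-m}$ except with probability $Ce^{-cm}$. Then (8) gives $\|\Phi\|+\|\Phi'\|\le C\Lambda^m(|\hat\alpha|+|\hat\beta|)$. So $\psi$ is within $\exp(-q^{2/3}+C\sqrt q)$ of a multiple of $\varphi$. At least one such $\psi$ exists by (6).

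*Equations for a tied cell.* Write $\cot(u,v)=\langle u,v\rangle/(u\wedge v)$, and put
$$h=\frac1{Du_+\wedge u_-},\qquad g=\cot(Du_+,u_-),\qquad f=\cot(u_+,D^{-1}u_-).$$
At the joint $\Phi_3=D\Phi_2'$, the first two relations in (8) give
$$\langle\Phi_2',u_+\rangle=f\hat\beta a_2+h\hat\alpha a_3,\qquad\langle\Phi_3,u_-\rangle=h\hat\beta a_2+g\hat\alpha a_3.$$
At the two joints $ZZ$ the same formulas hold with $D=1$. There $h$ becomes $h_0=1/(u_+\wedge u_-)$, and both $f$ and $g$ become $g_0=\cot(u_+,u_-)$. At the outer ends, $\langle\Phi_1,u_-\rangle=g_-\hat\alpha a_1$ and $\langle\Phi_4',u_+\rangle=f_+\hat\beta a_4$, where $g_-=\cot(v_-,u_-)$ and $f_+=\cot(u_+,v_+)$.

With $\kappa=\hat\beta/\hat\alpha$ and $\tau=\zeta/\hat\alpha^2-g_0$, the third relation in (8) becomes

$$\begin{aligned}
\tau a_1&=(g_--g_0+\kappa^2g_0)a_1+\kappa h_0a_2,\\
\tau a_2&=\kappa^2fa_2+\kappa(h_0a_1+ha_3),\\
\tau a_3&=(g-g_0+\kappa^2g_0)a_3+\kappa(ha_2+h_0a_4),\\
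\tau a_4&=\kappa^2f_+a_4+\kappa h_0a_3.
\end{aligned}\tag{9}$$

We claim that $|\kappa|$ is rarely near 1. Realize $S,S'$ as the parts nearest the core of two infinite Bernoulli sequences independent of $s$. By (3), except with probability $C\ell e^{-cm}$, every further $m$ letters in the relevant range multiply $N_\pm$ by at least $e^{cm}$. Replacing $s$ by $s+m$ then raises $\log|\kappa|$ by at least $2cm$. So each residue class modulo $m$ contains at most one $s$ with $|\log|\kappa||<cm$. These offsets have probability at most $m/\ell=o(1)$.

We treat the case $|\kappa|\le e^{-cm}$. The case $|\kappa|\ge e^{cm}$ is its mirror image, since reversing $d$ preserves $\|A_d\|$. All conditions below are imposed on the reflected cell as well.

Given $Y$ and $s$, the four reference directions $u_\pm,v_\pm$ are independent and obey (4). Fix $\delta>0$. Except with probability $C\delta^c$, the sine of the angle is at least $\delta$ in each of the pairs

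$$(u_+,u_-),\ (Du_+,u_-),\ (v_-,u_-),\ (u_+,v_+),\ (v_-,u_+),\ (v_-,Du_+).\tag{10}$$

For a unit vector $u$ we have
$$|\cot(v,u)-\cot(v',u)|=\frac{|v\wedge v'|}{|v\wedge u|\,|v'\wedge u|}.\tag{11}$$
On the event (10), therefore, $|g_--g_0|$ and $|g_--g|$ are at least $\delta-o(1)$. The numbers $f,g,g_0,g_-,f_+,h^{\pm1},h_0^{\pm1}$ are bounded in terms of $\delta$ and $\|D\|$. The constants in $O(\cdot)$ below depend only on $\delta$ and a bound for $\|D\|$. All the vectors $\Phi_k,\Phi_k'$ are $O(|\hat\alpha|+|\hat\beta|)$, so
$$\psi=\sum_{k=1}^4a_k\varphi_k+o(1),\tag{12}$$
where the $\varphi_k$ are the four copies of $\varphi$.

*Part (c).* Fix $\delta$ so that all these events hold together with probability at least $1/2$. We show that $a_2$ cannot dominate. If $a_2\neq0$, rescale so that $a_2=1$, and suppose that $|a_1|,|a_3|\le1$ and $|a_4|\le|h/(2h_0)|$.

The second equation of (9) gives $\tau=O(\kappa)$, and the first then gives $a_1=O(\kappa)$. The third gives $\kappa=O(a_3)$, so $a_3\ne0$. The second now improves to $\tau=O(\kappa a_3)$. The fourth reads $\kappa h_0a_3=O(\kappa a_3a_4)$, so $|a_4|$ is bounded below.

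In every case, then, $|a_1|+|a_3|+|a_4|\ge c'|a_2|$, with $c'>0$ depending only on $M$ and $\lambda$. By (12), $Q(\varphi_2)$ is bounded away from 1. This proves (c).

*Part (b).* The singular value decomposition gives unit vectors $\xi,\xi'$ with
$$|Du\wedge u|\ge\|D\|\,|\xi\wedge u|\,|\xi'\wedge u|-1$$
for every unit $u$. Take $R=2\delta^{-4}$. Then $|Du_+\wedge u_+|\ge\delta^{-2}$ except with probability $C\delta^c$. By (11), the three numbers $g_--g_0$, $g-g_0$ and $0$ are now separated, uniformly in $q$.

Normalize $\sum a_k^2=1$. Since $\kappa\to0$, either $a_1^2$ or $a_3^2$ is $1-o(1)$, or else $\tau,a_1,a_3=O(\kappa)$. In the last case, solve the first and third equations of (9) for $a_1,a_3$ and substitute. This gives
$$\frac{\tau}{\kappa^2}\binom{a_2}{a_4}=B\binom{a_2}{a_4}+O(\kappa),$$
where $B$ is symmetric and
$$B_{11}=f-\frac{h_0^2}{g_--g_0}-\frac{h^2}{g-g_0},\qquad B_{22}=f_+-\frac{h_0^2}{g-g_0},\qquad B_{12}=-\frac{hh_0}{g-g_0}.$$
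By (11), $|B_{12}|=1/|Du_+\wedge u_+|\le\delta^2+o(1)$.

Only $f_+$ depends on $v_+$. The inequality $|B_{11}-B_{22}|<\delta$ confines the direction of $v_+$ to an arc of length $2\delta$, so it has probability at most $C\delta^c$. Outside this event, the relation
$$(B_{11}-B_{22})a_2a_4=B_{12}(a_2^2-a_4^2)+O(\kappa)$$
gives $|a_2a_4|\le\delta+o(1)$.

Thus every eigenvector with $|E-e|\le\theta$ has some $a_k^2\ge1-2\delta$. By (12) there are at most four such eigenvectors. By (6), each $\varphi_k$ has squared overlap at least $1/5$ with one of them. For $\delta<1/20$ this must be its dominant component, so $Q(\varphi_k)\ge1-3\delta$. The excluded events have probability at most $C\delta^c+o(1)$. Taking $\delta$ small proves (b). ∎

We also need a standard counting bound [21].

> For every $\eta>0$ there is $\Delta>0$ such that, for every word $Y$, any interval of length $\Delta$ contains at most $\eta|Y|+2$ eigenvalues of $H_Y$.

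To see this, cut $Y$ into $\lceil|Y|/k\rceil$ segments of at most $k$ sites. If the interval contains more than $2\lceil|Y|/k\rceil$ eigenvalues, its spectral subspace contains a unit vector vanishing at the first two sites of each segment. Solving the recursion on each segment gives $1\le C_k\Delta$, which is false for small $\Delta$. By Fatou's lemma, also $\mathbb E\mu(J)\le\eta$ for every open interval $J$ of length $\Delta$, whatever parameters are used in the Recipe.

*Proof of Theorem 1.* We choose the parameters in epochs $i=1,2,\dots$, each beginning with an idle step. Put
$$K_i=\{E\in I:\operatorname{dist}(E,F)\ge1/i\}.$$
By the counting bound, the non-generic points of $\Sigma$ lie in an open set $O_i$ with $\mathbb E\mu(O_i)\le1/i$ for every choice of parameters. Apply Lemma 1(a), with $K=K_i$, at each point of the compact set $(F\cap\Sigma)\setminus O_i$. Select $n$ of the resulting intervals $J$ whose middle halves cover this set. Treat them in turn, as follows.

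Let $M$ bound $\|A_{d_N}\|$ on $J$ for all $N$. Choose $T$ with $(1-c_M/i)^T\le1/(in)$. Put $\varepsilon=2^{-i}/(nT)$, and take $R$ from Lemma 4(b). By Lemma 1(a) and the counting bound, we can choose $d=d_N$ so that, for all long words $Y$, at most $\varepsilon|Y|$ eigenvalues lie in $\{E\in K_i:\|A_d(E)\|<R\}$.

Perform idle steps until $q$ is large enough for these statements and for the error bounds below. Then perform $T$ steps with this $d$ and with $p=1/i$.

The resulting $V$ is mixing by Lemma 3. Every word has positive probability, because of the Bernoulli words in the Recipe. So almost surely every word occurs on both half-lines. Hence $\sigma(H)=\Sigma$, and there is no absolutely continuous spectrum [3,4]. Taking $Y_0$ to be a long sample of a given stationary sequence proves the density statement, since $\pi_0\to1$ as $\ell_0\to\infty$.

*There are no eigenvalues in $F$.* For an interval $J$ put
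$$\mathcal I_j(J)=\frac1{q_j}\,\mathbb E\sum_x\sum_{e\in J}\varphi(x)^4\le1,$$
where the inner sum runs over eigenpairs of $H_{Y_j}$. Let $J^-$ be $J$ shortened by $\theta_j$ at both ends. For $x$ in a core of $Y_{j+1}$, (7) and the triangle inequality in $\ell^4$ give
$$\sum_{E\in J^-}\psi(x)^4\le\sum_{e\in J\ \rm regular}Q(\varphi)\varphi(x)^4+4b(x).$$
During the $T$ steps devoted to $J$, Lemma 4(c) therefore yields
$$\mathcal I_{j+1}(J^-)\le(1-c_M/i)\,\mathcal I_j(J)+8q_j^{-1/16}+\eta_j,$$
and the same holds for subintervals of $J$. Applying (7) with $H'=H$, whose eigenvalues are simple, gives in the same way
$$\mathbb E\sum_{E\in J^-}\mu(\{E\})^2\le\mathcal I_j(J)+8q_j^{-1/16}+1-\pi_j.$$
If the $T$ steps start at large enough $q$, it follows that this expected sum over the middle half of $J$ is at most $2/(in)$. Hence $\mathbb E\sum_{E\in F}\mu(\{E\})^2\le3/i$ for every $i$, and almost surely $\mu$ has no atom in $F$.

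*The spectrum is pure point off $F$.* For a non-blank level $j$ in epoch $i$, define, with the sum over eigenpairs of $H_{Y_j}$,
$$\mathcal L_j=3b(0)+\sum_{e\in K_i\ \rm regular}(1-Q(\varphi))\,\varphi(0)^2.$$
Set $\mathcal L_j=0$ on the blank state. By Lemma 4(a,b), $\mathbb E\mathcal L_j\le7q_j^{-1/16}$ for an idle step, with an additional $2\varepsilon$ for the other steps. The additional terms total at most $2^{1-i}$ in epoch $i$. Thus $\sum_j\mathcal L_j<\infty$ almost surely.

Take any set of eigenpairs of $H_{Y_j}$ with eigenvalues in $K_i$. Discard the irregular ones, and replace each of the others by a pair $(E,\psi)$ attaining $Q(\varphi)$. These pairs are distinct, and $|E-e|\le\theta_j$. By (7),
$$\sum\psi(0)^2\ge\sum_{\rm regular} Q(\varphi)\varphi(0)^2-2b(0)\ge\sum\varphi(0)^2-\mathcal L_j.$$

Now fix $i$. Start at a large level $j$ with all eigenvalues in $K_i$, and iterate this replacement. The eigenvalues stay in $K_{i+1}$, and the surviving ones converge to at most $q_j$ points. By weak convergence, these points have $\mu$-mass at least $\mu_j(K_i)-\sum_{k\ge j}\mathcal L_k$. Letting $j\to\infty$ gives
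$$\mu_{pp}(\mathbb R\setminus F)\ge\mu\{E:\operatorname{dist}(E,F)>1/i\}.$$
Letting $i\to\infty$ shows that $\mu$ is pure point off $F$. By stationarity, both conclusions hold almost surely for the spectral measure of every $\delta_x$. ∎

It remains to add the absolutely continuous component. We make the left half-line periodic and build the right half by repeatedly changing a periodic tail. As in [22], we use that the absence of heavy atoms is an open condition.

*Proof of Theorem 2.* The set $\sigma_{ac}(H)$ is the union of the absolutely continuous spectra of the two half-lines. Suppose one half-line is eventually periodic, with period word $w$. Inside the bands its Weyl function has continuous non-real boundary values. The diagonal Green functions of $H$ are then locally bounded there, so $H$ is purely absolutely continuous inside the bands. The band edges are not eigenvalues, since no solution is square summable on that half-line.

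If both half-lines are eventually periodic, the spectrum outside their bands is discrete, and there is no singular continuous part. Together with [4], these facts prove (b).

For (a), put $U=\mathbb R\setminus(F\cup\Sigma_w)$. Let $\mu$ now be the sum of the spectral measures of $\delta_0$ and $\delta_1$, which determines the spectral type. A *stage* consists of a potential $\cdots ww\,W\,yy\cdots$, with $W$ starting at site 1, and a finite set $P\subset U\setminus\Sigma_y$ of its eigenvalues. We begin with $y=w$ and $P=\emptyset$.

Given a word $y'$ with $\Sigma_{y'}\cap P=\emptyset$, a *move* replaces the potential by
$$\cdots ww\,W\,y^Nz\,y'y'\cdots.$$
We choose $z$ so that no point of $P$ is an eigenvalue for $\cdots yy\,z\,y'y'\cdots$. This requires finitely many matrix elements of $A_z$ to be nonzero. By (3), a long Bernoulli word has this property with probability close to 1. We may also require $z$ to contain any given word.

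As $N\to\infty$, the new measures converge weakly to $\mu$. We claim that each $e\in P$ has a successor eigenvalue whose position and mass tend to those of $e$. Take a small compact interval about $e$ that misses $\Sigma_w\cup\Sigma_y\cup\Sigma_{y'}$, the other old eigenvalues, and the eigenvalues for $\cdots yy\,z\,y'y'\cdots$. New eigenvectors with energies in this interval decay exponentially away from $W$ and $z$, uniformly in $N$. Their limits as seen from $z$ vanish. So every sequence of them has a subsequence converging in norm to the old eigenvector, up to sign. For large $N$ the interval therefore contains at most one eigenvalue, and weak convergence proves the claim. The successors form the new set $P$.

Two observations will be used. First, suppose all atoms of $\mu$ in a compact set have mass below $1/k$. This remains true under all changes of $V$ outside a large enough box, so we can secure it by *freezing* that box.

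Second, let $y'=S_1S_2$, with independent Bernoulli words of length $m$. For fixed $E\in I$, inequality (5) holds at all joints of the periodic chain except with probability $Ce^{-cm}$. It excludes nonzero bounded solutions. Hence
$$\mathbb P\{E\in\Sigma_{y'}\}\le Ce^{-cm}.\tag{13}$$

Round $k$ of the construction has three parts.

*Non-generic energies.* Let $E_0\in F\cap\Sigma$ be non-generic. By (13), choose $y'$ whose bands miss $P\cup\{E_0\}$. If a solution at $E_0$ decays at $-\infty$, its direction after $Wy^N$ converges along a subsequence of $N$. Require also that $A_z(E_0)$ does not map the limit to the contracting direction of $A_{y'}(E_0)$. After the move, $E_0$ is not an eigenvalue. So some compact neighbourhood of $E_0$ has mass below $1/k$, and we freeze the resulting bound on its atoms.

Run this procedure provisionally through all non-generic points of $F\cap\Sigma$, with displacements so small that $P$ converges to a finite set $P_\infty\subset U$. By Lemma 1(b), each generic point of $F\cap\Sigma$ is interior to some $\Sigma_{y'}$ disjoint from $P_\infty$. By compactness, $F\cap\Sigma$ is covered by finitely many of these sets, say $\Sigma_{y_1},\dots,\Sigma_{y_r}$, and finitely many of the neighbourhoods above. Stop the procedure at a finite time when those neighbourhoods have been treated and $P$ misses every $\Sigma_{y_s}$.

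*Generic energies.* Make moves with $y'=y_1,\dots,y_r$ in turn, keeping $P$ off all their bands. After the move with $y_s$ there are no atoms in $\Sigma_{y_s}$, and we freeze the bound $1/k$ there. From now on every atom in $F$ has mass below $1/k$.

*Energies in $U$.* By (13) and Fubini's theorem, some $y'$ has $\Sigma_{y'}\cap P=\emptyset$ and $\mu(\Sigma_{y'})<1/k$. Since $\Sigma_{y'}$ is closed, this bound survives a move with large $N$. The spectrum in $U\setminus\Sigma_{y'}$ is then discrete, so we can enlarge $P$ until $\mu(U\setminus P)<2/k$. In this move let $z$ contain the $k$-th word of a list of all words, and freeze a box containing $z$ and $[-k,k]$.

Let $\mu^{(k)}$ and $P_k$ be the measure and the set at the end of round $k$. In all later moves take $N$ so large that the successors of $P_k$ converge to points of $U$ and lose at most $1/k$ of their total mass.

The potentials converge to some $V$ containing every word, so $\sigma(H)=\Sigma$. Its measure $\mu$ has no atoms in $F$. Moreover,
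$$\mu_{pp}(U)\ge\mu^{(k)}(U)-3/k,\qquad \mu(U)\le\liminf_k\mu^{(k)}(U),$$
so $\mu$ is pure point on $U$. The right half-line is not eventually periodic, so by [4] it has no absolutely continuous spectrum. Hence $\sigma_{ac}(H)=\Sigma_w$, and (a) follows. ∎

Thus the arrangement proposed in [2] can be realized exactly, at any strength of the potential, subject to the restrictions of [3,4]. Singular continuous and point spectrum can be placed at will in a stationary binary chain whose correlations tend to zero. The absolutely continuous component can be added only by giving up stationarity, and only on the bands of a periodic binary chain. Our construction gives no useful rate for the decay of correlations, and we make no claim that the eigenfunctions decay exponentially.

---

[1] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[2] O. V. Usatenko, S. S. Melnik, V. A. Yampol'skii, M. Johansson, L. Kroon and R. Riklund, *Three types of spectra in one-dimensional systems with random correlated binary potential*, arXiv preprint (July 2005).

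[3] S. Kotani, Rev. Math. Phys. **1**, 129 (1989).

[4] C. Remling, Ann. of Math. **174**, 125 (2011), Theorem 1.1; arXiv:0706.1101.

[5] A. Avila, Acta Math. **215**, 1 (2015).

[6] S. Zhang, *Mixed spectral types for the one frequency discrete quasi-periodic Schrödinger operator*, arXiv:1508.02787.

[7] Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, *Exact mobility edges for 1D quasiperiodic models*, arXiv:2110.00962.

[8] Y. Wang and Q. Zhou, *Exact new mobility edges*, arXiv:2501.17523.

[9] *Exact realization of all seven fundamental localization spectra in quasiperiodic lattices*, arXiv:2612.41185.

[10] A. Zlatoš, J. Funct. Anal. **207**, 216 (2004); arXiv:math-ph/0210054.

[11] B. Eichinger and P. Gohlke, *Spectral properties of Schrödinger operators associated to almost minimal substitution systems*, arXiv:2002.04552.

[12] D. Damanik, *Schrödinger operators with dynamically defined potentials: a survey*, arXiv:1410.2445.

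[13] R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[14] A. Sütő, J. Stat. Phys. **56**, 525 (1989).

[15] J. Tsay, *Some uniform estimates in products of random matrices*, Taiwanese J. Math. **3**, 291 (1999). For the underlying theorems of Furstenberg and Le Page, see P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[16] A. Avila, D. Damanik and Z. Zhang, *Singular density of states measure for subshift and quasi-periodic Schrödinger operators*, arXiv:1304.0519.

[17] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989); S. Jitomirskaya and X. Zhu, arXiv:1803.10697.

[18] W. Kirsch and B. Simon, Commun. Math. Phys. **97**, 453 (1985).

[19] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths* (American Mathematical Society, 1996).

[20] A. Ya. Gordon, Uspekhi Mat. Nauk **31**, no. 4, 257 (1976).

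[21] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983); F. Delyon and B. Souillard, Commun. Math. Phys. **94**, 289 (1984).

[22] B. Simon, Ann. of Math. **141**, 131 (1995).
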